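\documentclass[a4paper,11pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On capacity, torsional rigidity and inradius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Van den Berg and Buttazzo showed that, among convex sets $\Om\subset\R^d$ of
given measure, the product $\cp(\overline\Om)T(\Om)^q$ of Newtonian capacity and
a power of torsional rigidity is bounded above exactly for $q\ge1$, and bounded
away from zero exactly for $q\le\frac{d-2}{2(d-1)}$. They also proved the
existence of optimal sets in the interior of these ranges and for $d=3$, $q=1$.
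We give a short elementary proof of their results, with smaller constants. It
uses functions of the distance to the boundary as trial functions, and Lebesgue
measure as a trial charge. John's theorem, the capacity of an ellipsoid, and the
Aleksandrov--Fenchel inequalities are not needed.
\end{abstract}

\section{Introduction and main results}\label{sec1}

Two classical inequalities state that, among sets of given measure, the ball has
the largest torsional rigidity and the smallest Newtonian capacity \cite{PSZ}.
For a product of the capacity and a positive power of the torsional rigidity
they pull in opposite directions, and the power decides which one prevails. Van
den Berg and Buttazzo \cite{vdBB} found the two critical powers for convex sets.
The purpose of this paper is to give a simpler proof of their main results.

Let $d\ge3$. We write $\cO$ for the class of non-empty, bounded, open subsets of
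$\R^d$, and $\cK$ for the class of convex members of $\cO$. The measure,
diameter and inradius of $\Om$ are $|\Om|$, $\diam(\Om)$ and $r(\Om)$. The open
ball with centre $x$ and radius $s$ is $B_s(x)$, and $B_s=B_s(0)$. The torsional
rigidity, or torsion, of $\Om\in\cO$ is
$$T(\Om)=\int_\Om u_\Om=\int_\Om|Du_\Om|^2,\qquad\text{where }
-\Delta u_\Om=1,\quad u_\Om\in H_0^1(\Om),$$
and the Newtonian capacity of a compact set $K$ is
$$\cp(K)=\inf\Big\{\int_{\R^d}|D\varphi|^2\ :\ \varphi\text{ Lipschitz with
compact support},\ \varphi\ge1\text{ on }K\Big\}.$$
Measure, torsion and capacity increase with the set, and are homogeneous of
degrees $d$, $d+2$ and $d-2$ under dilations. Their values for the unit ball are
$$\omega_d,\qquad\tau_d=\frac{\omega_d}{d(d+2)},\qquad\kappa_d=d(d-2)\omega_d.$$
The two inequalities mentioned above read
\begin{equation}\label{classical}
T(\Om)\le\tau_d,\qquad\cp(\overline\Om)\ge\kappa_d,\qquad
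\text{for }\Om\in\cO\text{ with }|\Om|=\omega_d,
\end{equation}
and equality in the second forces $\Om$ to be a ball up to a set of measure $0$
(see \cite{PSZ,FMP}). We use them for Theorem \ref{the1} only.

For $q\in\R$ the functional studied in \cite{vdBB} is
$$G_q(\Om)=\frac{\cp(\overline\Om)\,T(\Om)^q}{|\Om|^{1+q+2(q-1)/d}}.$$
It is invariant under translations and dilations. We put
$q_*=\frac{d-2}{2(d-1)}$, and number the theorems as in that paper.

\begin{theorem}\label{the1}
\begin{enumerate}
\item[\textup{(i)}] For every $q\in\R$ we have $\sup_{\cO}G_q=+\infty$.
\item[\textup{(ii)}] For $q\le0$ we have $\min_{\cO}G_q=G_q(B_1)$. The
minimisers are the sets which differ from a ball by a set of capacity $0$ if
$q<0$, and by a set of measure $0$ if $q=0$.
\item[\textup{(iii)}] For $q>0$ we have $\inf_{\cO}G_q=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{the2}
\begin{enumerate}
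\item[\textup{(i)}] For $q<1$ we have $\sup_{\cK}G_q=+\infty$.
\item[\textup{(ii)}] For $q\ge1$ we have $\sup_{\cK}G_q\le d^{2q}G_q(B_1)$. For
$q>1$ the supremum is attained, and every maximiser $\Om^+$ satisfies
$$\frac{\diam(\Om^+)}{r(\Om^+)}\le2d\,\big(d^{2q}\big)^{d/(2(q-1))}.$$
\item[\textup{(iii)}] For $q=1$ and $d=3$ the supremum is attained, and every
maximiser $\Om^+$ satisfies
$$\frac{\diam(\Om^+)}{r(\Om^+)}\le2e^{36}.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{the3}
\begin{enumerate}
\item[\textup{(i)}] For $q>q_*$ we have $\inf_{\cK}G_q=0$.
\item[\textup{(ii)}] For $0<q\le q_*$ we have
$\inf_{\cK}G_q\ge(2d^2)^{-1}G_q(B_1)$. For $0<q<q_*$ the infimum is attained,
and every minimiser $\Om^-$ satisfies
$$\frac{\diam(\Om^-)}{r(\Om^-)}\le2d\,\big(2d^2\big)^{\frac{d(d-1)}{d-2-2q(d-1)}}.$$
\end{enumerate}
\end{theorem}

Theorems 2 and 3 of \cite{vdBB} are obtained on replacing $d^{2q}$, $2e^{36}$
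and $2d^2$ by the larger numbers
$$\frac{2^{(d+2)/2}d^{3q-2+d(q+1)}}{d-2},\qquad2\cdot3^8e^{3^7},\qquad
2d^{d+(d+2)q},$$
the first of which is at least $d^{6q}$. In \cite{vdBB} the equality case of
Theorem \ref{the1}(ii) is stated with sets of capacity $0$ for $q=0$ as well.
That case needs the small correction made above, since $\{x\in B_1:x_1\ne0\}$
minimises $G_0$. We do not discuss the planar supplement on logarithmic capacity
in \cite[Section 5]{vdBB}, or the existence questions left open in that paper.

The proofs in \cite{vdBB} compare $\Om$ with its John ellipsoid, express the
capacity of the ellipsoid as an elliptic integral, and estimate this integral
separately in each regime. Van den Berg and Malchiodi \cite{vdBM} refined that
method for $q=1$. The work closest to ours is that of van den Berg and Gavitone
\cite{vdBG}, which builds on \cite{vdB} and treats nonlinear capacities and
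torsions. They bound both factors in terms of perimeter and measure, and some of
their constants are smaller than ours. Their argument relies on the
Aleksandrov--Fenchel inequalities, on Xiao's inequality between capacity and
surface area \cite{X}, on sharp bounds for the torsion, and, to control the
diameter, again on John's theorem.

We use none of these tools. Apart from elementary geometry we need three
textbook facts on convex bodies \cite{S}: surface area is monotone under
inclusion; $t\mapsto|\Om+B_t|$ is a polynomial with positive coefficients and
leading term $\omega_dt^d$ (Steiner); and a uniformly bounded sequence of compact
convex sets has a subsequence converging in the Hausdorff metric to a compact
convex set (Blaschke).

The key is to fix the inradius and let the measure vary. We call $\Om\in\cK$
\emph{normalised} if $r(\Om)=1$ and $B_1\subset\Om$, which can be arranged by a
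translation and a dilation. We then put $v=|\Om|/\omega_d\ge1$, so that
\begin{equation}\label{ratio}
\frac{G_q(\Om)}{G_q(B_1)}=\frac{\cp(\overline\Om)}{\kappa_d}
\Big(\frac{T(\Om)}{\tau_dv}\Big)^q\,v^{-1-2(q-1)/d}.
\end{equation}
We shall show that
\begin{equation}\label{key}
\frac12\le\frac{T(\Om)}{\tau_dv}\le d^2,\qquad
\frac{v^{(d-2)/(d-1)}}{d^2}\le\frac{\cp(\overline\Om)}{\kappa_d}\le v,\qquad
\diam(\Om)\le2dv.
\end{equation}
Thus the middle factor in \eqref{ratio} is harmless, and the critical powers
$q_*$ and $1$ come from the two exponents of $v$ in the bounds for the capacity.

Up to constants the inequalities \eqref{key} follow from the results used in
\cite{vdBG}. Our point is that each has a direct proof of a few lines. Several
of the devices are known. The comparison of $T(\Om)$ with $r(\Om)^2|\Om|$ goes
back to P\'olya, Szeg\H{o} and Makai; see \cite{DPG,BM} for its sharp form and
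history. The bound $u_\Om\le r(\Om)^2/2$ is classical \cite{Sp}, and the use of
superharmonicity of the distance function for inradius estimates appears in
\cite{K}. Trial functions constant on outer parallel surfaces are used in
\cite{PSZ,CFG,vdB}, and the logarithmic gain for $d=3$ is extracted from
Steiner's formula in \cite{vdBG}. The main savings are the following two. A
dilation argument takes the place of the Aleksandrov--Fenchel inequalities. And
Frostman's method of bounding a potential by the mass of balls (see \cite{L}),
applied to Lebesgue measure on $\Om$, gives both of the lower bounds for the
capacity that we need.

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of Theorems
\ref{the1}, \ref{the2} and \ref{the3}. The lower bound for the capacity in
\eqref{key} is proved in Section \ref{sec4}, and the rest of \eqref{key} in
Section \ref{sec3}.

\section{Proof of Theorem \ref{the1}}\label{sec2}

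\begin{proof}
(i) Let $R>1$. Centre a small ball inside $B_R$ at each point of a countable
dense subset of $B_R$, with total measure at most $\omega_d$, and let $\Om$ be
the union of these balls and $B_1$. Then $\omega_d\le|\Om|\le2\omega_d$, and
$\tau_d\le T(\Om)\le2^{(d+2)/d}\tau_d$ by \eqref{classical}. On the other hand
$\cp(\overline\Om)=\kappa_dR^{d-2}$, and $R$ is arbitrary.

(ii) We may take $|\Om|=\omega_d$. As in \cite{vdBB}, the inequality
$G_q(\Om)\ge G_q(B_1)$ is immediate from \eqref{classical}. If equality holds,
then $\Om$ differs from an open ball $B$ by a set of measure $0$. Any open set
with this property satisfies $\Om\subset B$ and $\overline\Om=\overline B$, so it
is a minimiser for $q=0$. For $q<0$ it is a minimiser exactly when
$T(\Om)=T(B)$. Extend the torsion functions by $0$. Since $u_\Om\le u_B$, the
condition is that $u_\Om=u_B$ a.e., or equivalently that $u_B\in H_0^1(\Om)$. A
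continuous function in $H^1(\R^d)$ belongs to $H^1_0(\Om)$ if and only if it
vanishes outside $\Om$ except on a set of capacity $0$ \cite[Section 3.3]{HP}.
As $u_B>0$ in $B$, this means that $B\setminus\Om$ has capacity $0$.

(iii) For a positive integer $N$ let $\Om=\{x\in(0,1)^d:Nx_1\notin\mathbb Z\}$.
Then $|\Om|=1$ and $\overline\Om=[0,1]^d$. On the component where
$a<x_1<a+1/N$ the maximum principle gives
$u_\Om\le\frac12(x_1-a)(a+1/N-x_1)\le N^{-2}$. Hence
$G_q(\Om)\le\cp([0,1]^d)N^{-2q}$, which tends to $0$ as $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{the2}}\label{sec3}

\begin{proof}
Let $\Om$ be normalised. We first estimate its torsion and its diameter.

The function $\delta=\dist(\cdot,\partial\Om)$ belongs to $H^1_0(\Om)$, and
satisfies $0\le\delta\le\delta(0)=1$ and $|D\delta|=1$ a.e.\ in $\Om$. It is
concave, being the infimum of the distances to the supporting hyperplanes. The
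region under its graph therefore contains a cone of height $1$ over $\Om$, and
$$\frac{|\Om|}{d+1}\le\int_\Om\delta=\int_\Om Du_\Om\cdot D\delta
\le T(\Om)^{1/2}|\Om|^{1/2}.$$
Concavity also makes $\Delta\delta$ a non-positive measure, so that
$$-\Delta\big(\delta-\tfrac12\delta^2\big)=1-(1-\delta)\Delta\delta\ge1$$
in the sense of distributions. By the weak maximum principle,
$u_\Om\le\delta-\frac12\delta^2\le\frac12$. Thus
$(d+1)^{-2}\le T(\Om)/|\Om|\le\frac12$. As $|\Om|=d(d+2)\tau_dv$, this implies
\begin{equation}\label{torsion}
\frac12\le\frac{T(\Om)}{\tau_dv}\le d^2.
\end{equation}

Next take distinct $x,y\in\Om$, and let $H$ be the hyperplane through $0$
orthogonal to $x-y$. The cones over $B_1\cap H$ with vertices $x$ and $y$ lie in
$\Om$. Either they are on opposite sides of $H$ and their heights add up to
$|x-y|$, or one of them has height at least $|x-y|$. In both cases
$|\Om|\ge\omega_{d-1}|x-y|/d$. Since $\omega_d\le2\omega_{d-1}$, we obtain
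\begin{equation}\label{diam}
\diam(\Om)\le2dv.
\end{equation}

\medskip

(i) Consider the Newtonian potential of $\Om$,
\begin{equation}\label{pot}
U(x)=\frac1{\kappa_d}\int_\Om\frac{dy}{|x-y|^{d-2}}
=\int_0^\infty\frac{|\Om\cap B_s(x)|}{d\omega_ds^{d-1}}\,ds,
\end{equation}
where the second equality is Fubini's theorem. It satisfies
$-\Delta U=\mathbf 1_\Om$ and $\|DU\|_2^2=\int_\Om U\le|\Om|\sup U$. If
$\varphi$ is admissible for $\cp(\overline\Om)$, then
$|\Om|\le\int_\Om\varphi=\int DU\cdot D\varphi\le\|DU\|_2\|D\varphi\|_2$. Hence
\begin{equation}\label{charge}
\cp(\overline\Om)\ge\frac{|\Om|}{\sup U}.
\end{equation}

Take $\Om=(-L,L)\times(-1,1)^{d-1}$ with $L\ge1$. Then $|\Om|=2^dL$ and
$|\Om\cap B_s(x)|\le2^d\min\{s^d,s,L\}$. Since $d\ge3$,
$$U\le\frac{2^d}{d\omega_d}\Big(\int_0^1s\,ds+\int_1^L\frac{ds}s
+\int_L^\infty\frac{L\,ds}{s^2}\Big)\le\frac{2^d}{d\omega_d}(2+\log L).$$
By \eqref{ratio}, \eqref{torsion} and \eqref{charge} we have
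$G_q(\Om)\ge cL^{2(1-q)/d}/(2+\log L)$ with $c=c(d,q)>0$. For $q<1$ this tends
to infinity with $L$.

\medskip

(ii) If $A$ is convex and contains $B_\rho$, then
\begin{equation}\label{dilate}
A+B_h\subset A+\frac h\rho A=\Big(1+\frac h\rho\Big)A,\qquad h>0.
\end{equation}
Let $\Om$ be any normalised set, and let $V(t)=|\Om+B_t|$ be its Steiner
polynomial. Taking $A=\Om+B_t$ and $\rho=1+t$ in \eqref{dilate} shows that
$V(t)/(1+t)^d$ is non-increasing. Therefore
\begin{equation}\label{growth}
V'(t)\le\frac{d\,V(t)}{1+t}\le d\omega_dv\,(1+t)^{d-1}.
\end{equation}
For $R>0$ put $f(t)=\int_t^Rds/V'(s)$ on $[0,R]$, and $f=0$ on $(R,\infty)$. The
function $f(\dist(\cdot,\Om))/f(0)$ is admissible for $\cp(\overline\Om)$, and
its Dirichlet integral is $f(0)^{-2}\int_0^R(f')^2V'=1/f(0)$. Letting
$R\to\infty$ and using \eqref{growth} we find
\begin{equation}\label{parallel}
\frac1{\cp(\overline\Om)}\ge\int_0^\infty\frac{dt}{V'(t)}\ge\frac1{\kappa_dv}.
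\end{equation}
For $q\ge1$ it follows from \eqref{ratio}, \eqref{torsion} and \eqref{parallel}
that
$$\frac{G_q(\Om)}{G_q(B_1)}\le d^{2q}\,v^{-2(q-1)/d}\le d^{2q}.$$
If $q>1$ and $G_q(\Om)\ge G_q(B_1)$, then $v\le(d^{2q})^{d/(2(q-1))}$, and
\eqref{diam} gives the stated bound for the diameter. In particular the bound
holds for every maximiser.

To obtain a maximiser, take a maximising sequence of normalised sets $\Om_n$ with
$G_q(\Om_n)\ge G_q(B_1)$. These sets contain $B_1$ and have bounded diameters.
By Blaschke's theorem their closures converge, along a subsequence, to the
closure of some $\Om^+\in\cK$ containing $B_1$. Once the Hausdorff distance is
less than $\vps$, \eqref{dilate} gives
$$(1+\vps)^{-1}\Om^+\subset\Om_n\subset(1+\vps)\Om^+.$$
Since measure, torsion and capacity are monotone and homogeneous,
$G_q(\Om_n)\to G_q(\Om^+)$. So $\Om^+$ is a maximiser.

\medskip

(iii) For $d=3$ we have $\kappa_3=4\pi$ and $V'(t)=a+bt+4\pi t^2$, where
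$a,b>0$ and $a+b\le V'(1)\le16\pi v$ by \eqref{growth}. Hence
$V'(t)\le4\pi t(4v+t)$ for $t\ge1$, and the first inequality in \eqref{parallel}
gives
$$\frac{\kappa_3}{\cp(\overline\Om)}\ge\int_1^\infty\frac{dt}{t(4v+t)}
=\frac{\log(1+4v)}{4v}.$$
By \eqref{ratio} and \eqref{torsion}, $G_1(\Om)/G_1(B_1)\le36/\log(1+4v)$. So
$G_1(\Om)\ge G_1(B_1)$ forces $4v\le e^{36}$, and then
$\diam(\Om)\le6v\le2e^{36}$ by \eqref{diam}. With this bound the last paragraph
of (ii) applies unchanged.
\end{proof}

\section{Proof of Theorem \ref{the3}}\label{sec4}

\begin{proof}
Put
$$\gamma=\frac{d-2}{d-1}-1-\frac{2(q-1)}d=\frac{d-2-2q(d-1)}{d(d-1)},$$
and note that $\gamma$ has the sign of $q_*-q$.

\medskip

(i) Take $\Om=(-L,L)^{d-1}\times(-1,1)$ with $L\ge1$. Then
$v=2^dL^{d-1}/\omega_d$ and $\cp(\overline\Om)\le L^{d-2}\cp([-1,1]^d)$. By
\eqref{ratio} and \eqref{torsion} we have $G_q(\Om)\le Cv^\gamma$ with
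$C=C(d,q)$. Since $\gamma<0$, this tends to $0$ as $L\to\infty$.

\medskip

(ii) Let $\Om$ be normalised, and let $\delta:\Om\to(0,1]$ be as in Section
\ref{sec3}. Fix $x\in\R^d$ and $s>0$. For $0<t<1$ the concavity of $\delta$ shows
that $\{\delta=t\}\cap B_s(x)$ lies in the boundary of the convex set
$\{\delta>t\}\cap B_s(x)$. Its area is therefore at most that of
$\partial B_s(x)$, and the coarea formula gives
$$|\Om\cap B_s(x)|=\int_0^1\mathcal H^{d-1}\big(\{\delta=t\}\cap B_s(x)\big)\,dt
\le d\omega_ds^{d-1}.$$
We also have $|\Om\cap B_s(x)|\le\omega_dv$. Hence, by \eqref{pot},
$$U(x)\le\int_0^\infty\min\Big\{1,\frac{v}{d}\,s^{1-d}\Big\}\,ds
=\frac{d-1}{d-2}\Big(\frac vd\Big)^{1/(d-1)},$$
and \eqref{charge} yields
$$\frac{\cp(\overline\Om)}{\kappa_d}\ge\frac1{d-1}\Big(\frac vd\Big)^{(d-2)/(d-1)}
\ge\frac{v^{(d-2)/(d-1)}}{d^2}.$$
Since $0<q\le q_*<1$, we conclude from \eqref{ratio} and \eqref{torsion} that
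$$\frac{G_q(\Om)}{G_q(B_1)}\ge\frac{v^\gamma}{2d^2}\ge\frac1{2d^2}.$$
If $q<q_*$ and $G_q(\Om)\le G_q(B_1)$, then $v\le(2d^2)^{1/\gamma}$, and
\eqref{diam} gives the stated bound for the diameter. This covers every
minimiser. It also covers the terms of a normalised minimising sequence with
$G_q(\Om_n)\le G_q(B_1)$. As in the last paragraph of the proof of Theorem
\ref{the2}(ii), a subsequence converges to some $\Om^-\in\cK$ with
$G_q(\Om_n)\to G_q(\Om^-)$, and $\Om^-$ is a minimiser.
\end{proof}

\end{document}
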